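\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Asymptotic Decomposition of Monopoles, Calorons, and Taub-NUT Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherkis and Stern proved that finite energy monopoles on $\IR^3$, calorons, and instantons on multi-centered Taub-NUT manifolds have quadratic curvature decay and split at infinity into abelian pieces, whatever their symmetry breaking. We give a short proof, which also improves their $o(r^{-1})$ error terms to $O(r^{-2})$. The method is to average the connection over a torus and transfer the average to $\IR^4$.
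\end{abstract}

\section{Introduction}

An \emph{instanton} on an oriented Riemannian 4-manifold is a hermitian bundle $E$ with a hermitian connection $A$ whose curvature $F_A$ is anti-self-dual and square integrable. The basic examples of ALF spaces are the multi-centered Taub-NUT manifolds and $\IR^3\times S^1$. Instantons on the latter are called \emph{calorons}, and the circle invariant ones are monopoles on $\IR^3$.

To describe all such solutions by a Nahm transform, one has to know that finite energy alone forces the expected behavior at infinity: quadratic decay of the curvature, and an approximate splitting into abelian solutions. For $SU(2)$ monopoles this is due to Jaffe and Taubes \cite{JT}; Fadel \cite{Fa} extended their results to asymptotically conical 3-manifolds. Cherkis, Larra\'in-Hubach, and Stern \cite{CLS} treated Taub-NUT instantons of any rank with \emph{maximal symmetry breaking}, meaning that the limiting holonomy around the circle has distinct eigenvalues. Their introduction also records a decay theorem of Jarvis for monopoles. Monopoles with arbitrary symmetry breaking and their moduli spaces are constructed in \cite{CN} and \cite{Me}. Finally, Cherkis and Stern \cite{CS} obtained the asymptotics with no condition on the symmetry breaking.

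The purpose of this paper is to prove the theorems of \cite{CS} by a shorter route, which also gives better error terms.

We use the following description of the $k$-centered Taub-NUT manifold $TN_k$. There is a map $\Pi:TN_k\to\IR^3$ which is a principal circle bundle away from $k$ points $\nu_\sigma$. The metric and orientation are
\begin{equation}\label{metric}
g=V\,dx^2+V^{-1}\eta^2,\qquad dv=V\,dx^1\wedge dx^2\wedge dx^3\wedge\eta .
\end{equation}
Here $\eta=d\theta+\omega$ is a connection form, $\theta$ has period $2\pi$, $d\eta=\ast dV$ with $\ast$ the Hodge star of $\IR^3$, and
\begin{equation}\label{V}
V=l+\sum_{\sigma=1}^k\frac{1}{2|x-\nu_\sigma|},\qquad l>0 .
\end{equation}
The case $k=0$ is $\IR^3\times S^1$. Write $r=|x|$.

For monopoles the result is as follows.

\begin{theorem}\label{thmA}
Let $(E,d_A,\Phi)$ solve $d_A\Phi=\ast F_A$ outside a compact subset of $\IR^3$, with $F_A\in L^2$. Then $|F_A|=O(r^{-2})$. For large $r$ there is a $\Phi$-invariant orthogonal splitting $E=\bigoplus E(\lambda,\beta)$, with $\lambda\in\IR$ and $\beta\in\frac12\IZ$, such that
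\[
\Phi|_{E(\lambda,\beta)}=i\lambda+\frac{i\beta}{r}+O(r^{-2}).
\]
For some $c>0$, the orthogonal projections $P_{\lambda,\beta}$ onto the summands satisfy
\begin{equation}\label{mixing}
|P_{\lambda_1,\beta_1}d_AP_{\lambda_2,\beta_2}|=
\begin{cases}
O(e^{-cr})&\text{if }\lambda_1\neq\lambda_2,\\
O(r^{-2})&\text{if }\lambda_1=\lambda_2\text{ and }\beta_1\neq\beta_2 .
\end{cases}
\end{equation}
\end{theorem}

This is a special case of the result for instantons.

\begin{theorem}\label{thmB}
Let $(E,d_A)$ be an instanton on $TN_k$, $k\geq0$, or on the complement of a compact subset of $TN_k$. Then $|F_A|=O(r^{-2})$. Outside a ball in $\IR^3$ there are hermitian bundles with connection $(W(\lambda,\beta),d_{W(\lambda,\beta)})$, indexed by real pairs with
\begin{equation}\label{integral}
l\beta+\frac{k\lambda}{2}\in\frac12\IZ,
\end{equation}
such that $E=\bigoplus\Pi^*W(\lambda,\beta)$ and, for some $c>0$,
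\begin{equation}\label{form}
d_A=\bigoplus_\lambda\Big[\bigoplus_\beta\Big(\Pi^*d_{W(\lambda,\beta)}+\big(i\lambda+\frac{i\beta}{r}\big)\eta\Big)+O(r^{-2})\Big]+O(e^{-cr}).
\end{equation}
The orthogonal projections $P_{\lambda,\beta}$ onto the summands satisfy \eqref{mixing}.
\end{theorem}

\begin{remark}
In \cite{CS} the error terms $O(r^{-2})$ and $O(e^{-cr})$ are, respectively, $o(r^{-1})$ and $O(r^{-N})$ for all $N$. As in \cite[Section 12]{CS}, the terms joining different $\beta$ with the same $\lambda$ belong to the first error term. Cherkis and Stern leave open whether their $o(r^{-1})$ signals a real feature of nonmaximal symmetry breaking. The theorems above show that it does not. A translated Dirac monopole shows that the $O(r^{-2})$ in the expansion of $\Phi$ is optimal.
\end{remark}

\begin{remark}
Condition \eqref{integral} is printed in \cite{CS} with a minus sign. With the orientation \eqref{metric}, which is that of \cite[Section 8]{CS}, the sign has to be a plus. Indeed, for every real $\lambda$ the connection $d+i\lambda lV^{-1}\eta$ is a $U(1)$ instanton on $TN_k$ (see \eqref{curv}), and it has $l\beta=-k\lambda/2$.
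\end{remark}

The proof has two parts. In Sections \ref{secmon}--\ref{secphi} we study approximate monopoles whose Higgs field tends to zero. The maximum principle gives $|\Phi|=O(r^{-1})$, and one integration by parts then shows that the Hopf lift to $\IR^4$ has finite action. Quartic curvature decay on $\IR^4$ now gives the decay, the splitting, and the integrality all at once.

In Sections \ref{sectn}--\ref{secend} we reduce the general case to this one. The holonomy around the circle fibers defines an action of a compact torus on $E$. By Stokes' theorem, $A$ is exponentially close to its average over the torus. The average is an approximate monopole whose Higgs field has a parallel limit, and we subtract this limit. We therefore need neither the iteration between energy and supremum bounds of \cite{CS}, nor its Hilbert bundles and spectral functions, nor its analysis of eigenvalue clusters by Chern--Weil theory and polystability. Beyond textbook facts, we quote only Uhlenbeck's $\epsilon$-regularity theorem on balls of a fixed size.

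Several ideas are borrowed. Splitting by the limiting spectrum and subtracting the limit comes from \cite{CS}. So does the integral \eqref{action}, which is bounded there after quadratic decay has been proved. The lift is Kronheimer's \cite{Kr}, who combined it with Uhlenbeck's theorem \cite{Uh} to study Dirac singularities; see also \cite{MY}. We use it at infinity instead. Section \ref{secfour} adapts the proofs of quartic decay by R\aa de \cite{Ra} and Groisser and Parker \cite{GP} (see also \cite{Vi}) so as to allow a small self-dual curvature. The Sobolev argument in Lemma \ref{limit} is the usual one for $|\Phi|$; see \cite{JT,Fa}. Exponential approximation by an invariant connection occurs for doubly periodic instantons in Mochizuki's work \cite{Mo}, and our proof of it is modeled on the Chern--Simons differential inequality of \cite[Section 7.3]{DK}.

\section{Monopoles in \texorpdfstring{$\IR^3$}{R3}}\label{secmon}

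Set $\Omega=\{r\geq R\}\subset\IR^3$. We increase $R$ finitely many times without comment. Constants $C,c>0$ may change from line to line. Our Laplacians are $\Delta=\sum\p_j^2$ and $\Delta_B=\sum\nabla^B_j\nabla^B_j$, opposite in sign to those of \cite{CS}. Endomorphisms have the norm $|a|^2=\tr aa^\dagger$.

In this section $V$ is either the function \eqref{V} or $\frac1{2r}$, and $\Pi:M\to\Omega$ is the corresponding circle bundle with the metric \eqref{metric}. If $V=\frac1{2r}$, then $M$ is the exterior of a ball in flat $\IR^4$, with radial coordinate $\rho=\sqrt{2r}$. In that case $\Pi$ is the Hopf map, and its fibers are great circles in the spheres of constant $\rho$. In both cases let $X_1,X_2,X_3,\p_\theta$ be the frame dual to $dx^1,dx^2,dx^3,\eta$.

Given a hermitian connection over $\Omega$ or $M$, call an endomorphism valued tensor $\sigma$
\begin{itemize}
\item \emph{tame} if for each $m\geq0$ there is $N$ with $|\nabla^m\sigma|=O(r^N)$;
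\item \emph{negligible} if for each $m\geq0$ there is $c>0$ with $|\nabla^m\sigma|=O(e^{-cr})$.
\end{itemize}
The product of a tame tensor and a negligible tensor is negligible.

Let $B$ be a hermitian connection on a bundle $W\to\Omega$, and let $\Phi$ be a skew-hermitian endomorphism of $W$. We call $(B,\Phi)$ an \emph{approximate monopole} if $\Phi$ is tame and
\[
\cE:=F_B-\ast d_B\Phi
\]
is negligible. This notion does not involve $V$. The \emph{lift} of $(B,\Phi)$ to $M$ is the connection
\begin{equation}\label{lift}
d_A=\Pi^*d_B+\Psi\eta,\qquad \Psi:=-V^{-1}\Phi .
\end{equation}
Its curvature is $F_B+d_B\Psi\wedge\eta+\Psi\ast dV$, that is,
\begin{equation}\label{curv}
F_A=\big(d_B\Psi\wedge\eta-V\ast d_B\Psi\big)+\Pi^*\cE .
\end{equation}
The term in parentheses is anti-self-dual. Its norm on $M$ is $\sqrt2$ times the Euclidean norm $|d_B\Psi|$.

\begin{lemma}\label{transfer}
The pair $(B,\Phi)$ is an approximate monopole if and only if $\Psi$ is tame on $M$ and $F_A^+$ is negligible on $M$. In this case $F_A$ is tame.
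\end{lemma}

\begin{proof}
In the frame $X_j,\p_\theta$, the coefficients of the metric, its inverse, and the Levi-Civita connection are polynomials in $V^{\pm1}$ and $\p_jV$, hence tame. So both conditions may be tested by applying $\nabla_{X_j}$ and $\nabla_\theta:=\nabla_{\p_\theta}$ repeatedly to components. On endomorphisms pulled back from $\Omega$, these operators act as $\nabla_j^B$ and $[\Psi,\cdot\,]$. The lemma now follows from \eqref{curv} and its consequence $2F_A^+=\cE+V^{-1}(\ast\cE)\wedge\eta$.
\end{proof}

\section{Estimating the Curvature on \texorpdfstring{$\IR^4$}{R4}}\label{secfour}

We will use the maximum principle twice in the following form.

\begin{lemma}\label{max}
Let $u$ be continuous on $\{|y|\geq R\}\subset\IR^n$, $n\geq3$. Suppose that $u\to0$ at infinity and that $\Delta u\geq-C|y|^{-n-1/2}$ weakly. Then $u\leq C'|y|^{2-n}$.
\end{lemma}

\begin{proof}
The Laplacian of $|y|^{3/2-n}$ is a positive multiple of $|y|^{-n-1/2}$. Hence $u+K|y|^{3/2-n}$ is subharmonic for large $K$, and it tends to zero. Compare it with a multiple of the harmonic function $|y|^{2-n}$.
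\end{proof}

When $F_A^+=0$, the next result is Uhlenbeck's quartic decay theorem \cite{Uh}.

\begin{proposition}\label{quartic}
Let $A$ be a hermitian connection outside a ball in $\IR^4$. If $F_A$ is tame and square integrable and $F_A^+$ is negligible, then $|F_A|=O(\rho^{-4})$.
\end{proposition}

\begin{proof}
Set $G=F_A^-$, $w=|G|^2+\rho^{-8}$, and $v=w^{1/4}$. Then $v$ is smooth, positive, and in $L^4$. We must show that $v=O(\rho^{-2})$.

\emph{Step 1: $\Delta v\geq-Cv^3$.} By the Bianchi identity $d_AG=-d_AF_A^+$ is negligible. So is $d_A^*G$, because $G$ is anti-self-dual. The Weitzenb\"ock formula therefore gives
\[
\Delta|G|^2\geq2|\nabla G|^2-C|G|^3-C\rho^{-12}.
\]
At a given point, take an oriented orthonormal basis $e_0,\dots,e_3$ with $|dw|=\p_0w$, and put $G_a=G(e_0,e_a)$. For each cyclic permutation $(a,b,c)$ of $(1,2,3)$ we have $G(e_b,e_c)=-G_a$, and so
\[
\nabla_0G_a=\nabla_cG_b-\nabla_bG_c-(d_AG)(e_0,e_b,e_c).
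\]
Squaring and summing gives $|\nabla_0G|^2\leq2\sum_{b=1}^3|\nabla_bG|^2+C\rho^{-12}$. This is the refined Kato inequality $3|\nabla_0G|^2\leq2|\nabla G|^2+C\rho^{-12}$. Since $\Delta\rho^{-8}=3|d\rho^{-4}|^2$ and $\rho^{-12}\leq w^{3/2}$, we obtain
\[
\Delta w\geq3\big(|\nabla_0G|^2+|d\rho^{-4}|^2\big)-Cw^{3/2}\geq\frac{3|dw|^2}{4w}-Cw^{3/2},
\]
the second inequality by Cauchy--Schwarz. Hence
\[
\Delta v=\tfrac14w^{-3/4}\Big(\Delta w-\frac{3|dw|^2}{4w}\Big)\geq-Cv^3 .
\]

\emph{Step 2: $\rho v\to0$.} We use Heinz's trick. Let $|y|=2s$ be large. Let $m$ be the maximum of $(s-|z-y|)v(z)$ on $\overline{B_s(y)}$, let $z$ attain it, and put $a=v(z)$. On the ball of radius $m/(2a)$ about $z$ we have $v\leq2a$, so $v+Ca^3|\cdot-z|^2$ is subharmonic there. For $0<\tau\leq m/2$, apply the mean value inequality on $B_{\tau/a}(z)$, use H\"older's inequality, and divide by $a$. This gives
\[
1\leq C\tau^{-1}\|v\|_{L^4(B_s(y))}+C\tau^2 .
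\]
For each fixed small $\tau$, this fails once $s$ is large. Hence $sv(y)\leq m<2\tau$ for large $s$.

\emph{Step 3.} By Steps 1 and 2, for large $\rho$ the function $u=\rho^{1/2}v$ satisfies
\[
\dv(\rho^{-1}\nabla u)=\rho^{-1/2}\big(\Delta v+\tfrac34\rho^{-2}v\big)\geq0,
\]
and $u\to0$. Since $\dv(\rho^{-1}\nabla\rho^{-1})=0$, the maximum principle gives $u\leq C\rho^{-1}$. Thus $\Delta v\geq-Cv^3\geq-C\rho^{-9/2}$, and Lemma \ref{max} gives $v=O(\rho^{-2})$.
\end{proof}

\section{Analyzing \texorpdfstring{$\Phi$}{Phi}}\label{secphi}

\begin{proposition}\label{massless}
Let $(B,\Phi)$ be an approximate monopole with $|\Phi|\to0$ at infinity, and set $Q=-2r\Phi$. Then $|d_BQ|=O(r^{-2})$, and there are integers $n_a$ such that the eigenvalues of $Q$ are $in_a+O(r^{-1})$.
\end{proposition}

\begin{proof}
The Bianchi identity shows that $\Delta_B\Phi=-\ast d_B\cE$ is negligible. Kato's inequality $\Delta|\Phi|\geq-|\Delta_B\Phi|$ and Lemma \ref{max} give $|\Phi|=O(r^{-1})$. So $Q$ is bounded.

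Because $r^{-1}$ is harmonic,
\[
\Delta\big(r^{-1}|Q|^2\big)=2r^{-1}|d_BQ|^2+2\langle Q,\Delta_B(r^{-1}Q)\rangle .
\]
The last term equals $-4\langle Q,\Delta_B\Phi\rangle$ and is integrable. Integrate against a cutoff $\chi_L\geq0$ that is supported in $R<r<2L$, equals $1$ for $R+1\leq r\leq L$, is independent of $L$ for $r\leq R+1$, and has $|\Delta\chi_L|\leq CL^{-2}$ for $r\geq L$. The integral $\int r^{-1}|Q|^2\Delta\chi_L$ is bounded independently of $L$. Hence
\begin{equation}\label{action}
\int_\Omega r^{-1}|d_BQ|^2\,dx<\infty .
\end{equation}

Now let $\hat A$ be the lift of $(B,\Phi)$ for $V=\frac1{2r}$, so that $\Psi=Q$ in \eqref{lift}. By \eqref{curv} and \eqref{action}, $F_{\hat A}$ is square integrable outside a ball in $\IR^4$. Lemma \ref{transfer} and Proposition \ref{quartic} give $|F_{\hat A}|=O(\rho^{-4})=O(r^{-2})$. By \eqref{curv} again, $|d_BQ|=O(r^{-2})$.

The holonomy of $\hat A$ around a Hopf fiber is $e^{-2\pi Q}$. The fiber bounds a hemisphere $D$ of area $2\pi\rho^2$ in the 3-sphere of radius $\rho$. Therefore
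\[
|e^{-2\pi Q}-1|\leq\int_D|F_{\hat A}|=O(r^{-1}),
\]
and the eigenvalues of $-iQ$ lie within $O(r^{-1})$ of integers. Listed in increasing order, they are continuous on the connected set $\Omega$. So these integers are constant.
\end{proof}

\section{\texorpdfstring{$k$}{k}-centered Taub-NUT}\label{sectn}

From now on $V$ is given by \eqref{V}, and $(E,A)$ is an instanton on $M=\Pi^{-1}(\Omega)\subset TN_k$. For $x\in\Omega$ write
\[
\|\sigma\|_x^2=\int_{\Pi^{-1}(x)}|\sigma|^2d\theta .
\]
The manifold $TN_k$ has positive injectivity radius, and all covariant derivatives of its Riemann tensor are bounded. Hence $\epsilon$-regularity holds with uniform constants.

\begin{lemma}[{\cite{Uh}; see \cite[Sections 2.3 and 4.4]{DK}}]\label{epreg}
For each rank there are $s,\epsilon>0$ and constants $C_m$ with the following property. Every anti-self-dual connection on a ball $B_s(p)\subset TN_k$ with $\|F\|_{L^2(B_s(p))}\leq\epsilon$ satisfies $|\nabla^mF|(p)\leq C_m\|F\|_{L^2(B_s(p))}$ for all $m\geq0$.
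\end{lemma}

In particular, $F_A$ is tame and $|F_A|\to0$ at infinity.

Let $U_t:E\to E$ be parallel transport along the flow of $\p_\theta$ for time $t$. This is a one-parameter group of unitary bundle maps covering isometries of $M$. Cartan's formula gives $\frac{d}{dt}U_t^*A=U_t^*(\iota_{\p_\theta}F_A)$. Hence, for $0\leq t\leq2\pi$,
\begin{equation}\label{at}
a_t:=U_t^*A-A=\int_0^tU_s^*(\iota_{\p_\theta}F_A)\,ds,\qquad |a_t|\leq C\|F_A\|_x,\qquad a_t(\p_\theta)=0 .
\end{equation}
For any $\sigma$ we have $\nabla U_s^*\sigma=U_s^*\nabla\sigma-[a_s,U_s^*\sigma]$. So the $m$th derivative of the integrand in \eqref{at} involves only derivatives of $a_s$ of order less than $m$. By induction on $m$, the forms $a_t$ are tame, uniformly in $t$.

The holonomy $H=U_{2\pi}$ is a gauge transformation. It commutes with every $U_t$, and $H^{-1}\nabla H=a_{2\pi}$. Thus $H$ is tame and $|\nabla H|\leq C\|F_A\|_x$.

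\begin{lemma}\label{limit}
The eigenvalues of $H$ converge as $|x|\to\infty$.
\end{lemma}

\begin{proof}
For each $j\geq1$, the function $h=\tr H^j$ descends to $\Omega$ and satisfies $|dh|\leq C\|F_A\|_x$. Extend $h$ smoothly to $\IR^3$. Then $dh\in L^2\cap L^\infty$, so the Sobolev inequality gives a constant $h_\infty$ with $h-h_\infty\in L^6(\IR^3)$. A Lipschitz function in $L^6$ tends to zero at infinity. Thus every $\tr H^j$ converges, and so does the characteristic polynomial of $H$.
\end{proof}

Write the distinct limiting eigenvalues as $e^{-2\pi i\lambda}$, with $\lambda$ in a finite set $\Lambda$ of real numbers that are distinct modulo $\IZ$. Let $P_\lambda$ be the spectral projection of $H$ for the eigenvalues near $e^{-2\pi i\lambda}$. Define $\Psi=-\frac1{2\pi}\log H$, using near $e^{-2\pi i\lambda}$ the branch of the logarithm that takes the value $-2\pi i\lambda$ there. Then $\Psi$ is skew-hermitian, and
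\begin{equation}\label{Psi}
H=e^{-2\pi\Psi},\qquad \Big|\Psi-\sum_\lambda i\lambda P_\lambda\Big|\to0 .
\end{equation}
Both $P_\lambda$ and $\Psi$ are Cauchy integrals of the resolvent of $H$ over fixed contours, which stay a definite distance from the spectrum. They are therefore tame, they commute with each other and with $U_t$, and their first derivatives are bounded by $C\|F_A\|_x$.

\section{Averaging the Connection}\label{secav}

By \eqref{Psi}, the compact torus $\IT=(\IR/2\pi\IZ)\times U(1)^\Lambda$ acts on $E$ by the unitary maps
\[
g_{t,z}=U_t\gamma_{t,z},\qquad \gamma_{t,z}=e^{t\Psi}\sum_\lambda z_\lambda P_\lambda .
\]
The first factor of $\IT$ covers the free circle action on $M$. Let $W\to\Omega$ be the quotient of $E$ by this factor. Then $E=\Pi^*W$, the endomorphisms $\Psi$ and $P_\lambda$ descend to $W$, and
\begin{equation}\label{theta}
\nabla_\theta=\p_\theta+\Psi\quad\text{on }\Pi^*W .
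\end{equation}
Set $W_\lambda=P_\lambda W$.

Let $\Av$ denote the average of the pullbacks $g^*$, $g\in\IT$, with respect to Haar measure. On endomorphism valued forms, $\Av$ is an orthogonal projection for each norm $\|\cdot\|_x$, and it commutes with taking self-dual parts. Define
\[
A_0=\Av A,\qquad b=A-A_0,
\]
and write $d_0=d_{A_0}$ and $F_0=F_{A_0}$. For $g=U_t\gamma$ we have $g^*A-A=\gamma^{-1}\nabla\gamma+\gamma^{-1}a_t\gamma$. The estimates of Section \ref{sectn} therefore show that
\begin{equation}\label{b}
b\text{ is tame},\qquad |b|\leq C\|F_A\|_x,\qquad b(\p_\theta)=0,\qquad \Av b=0 .
\end{equation}
In particular, $A$ and $A_0$ have the same tame tensors, the same negligible tensors, and the same operator $\nabla_\theta$. Since $A_0$ is $\IT$-invariant, \eqref{theta} gives
\begin{equation}\label{A0}
d_0=\Pi^*d_B+\Psi\eta,
\end{equation}
where $B$ is a hermitian connection on $W$ that preserves each $W_\lambda$.

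\begin{lemma}\label{gap}
For large $|x|$ we have $\|b\|_x\leq C\|d_0b\|_x$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $w_a$ of $W_x$, with each $w_a$ in some $W_\lambda$ and $\Psi w_a=i\mu_aw_a$. The sections $e^{in\theta}w_a\otimes w_{a'}^\dagger$, $n\in\IZ$, form an orthogonal basis for the $L^2$ endomorphisms of $E$ over $\Pi^{-1}(x)$. They are eigenvectors of $\nabla_\theta$, with eigenvalues $i(n+\mu_a-\mu_{a'})$.

The projection $\Av$ fixes those for which $n=0$ and $w_a,w_{a'}$ lie in the same $W_\lambda$, and it kills the rest. For the rest, \eqref{Psi} bounds $|n+\mu_a-\mu_{a'}|$ below by a positive constant independent of $x$. Since $\Av(b(X_j))=0$, it follows that $\|b(X_j)\|_x\leq C\|\nabla_\theta(b(X_j))\|_x$. Finally, $\nabla_\theta(b(X_j))=(d_0b)(\p_\theta,X_j)$, because $b(\p_\theta)=0$ and $[\p_\theta,X_j]=0$.
\end{proof}

\begin{proposition}\label{small}
The form $b$ is negligible.
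\end{proposition}

\begin{proof}
Average the identity $F_A=F_0+d_0b+b\wedge b$. Since $\Av d_0b=d_0\Av b=0$, we get
\[
F_0=\Av(F_A-b\wedge b),\qquad d_0b=(1-\Av)(F_A-b\wedge b).
\]
Together with \eqref{b} and $F_A^+=0$, this shows that
\begin{equation}\label{three}
|F_0|\to0,\qquad d_0b\in L^2,\qquad \|(d_0b)^+\|_x\leq\|b\wedge b\|_x\leq o(1)\|b\|_x .
\end{equation}
A skew-hermitian 2-form $G$ satisfies $|G|^2dv=\tr(G\wedge G)+2|G^+|^2dv$. Taking $G=d_0b$ and using $d_0d_0b=[F_0,b]$ gives
\begin{equation}\label{stokes}
|d_0b|^2dv=d\tr(b\wedge d_0b)+\tr(b\wedge[F_0,b])+2|(d_0b)^+|^2dv .
\end{equation}

Set $I(s)=\int_{r\geq s}|d_0b|^2dv$, and integrate \eqref{stokes} over $\{r\geq s\}$ for large $s$. By \eqref{three} and Lemma \ref{gap}, the last two terms contribute at most $\frac12I(s)$. By Lemma \ref{gap} again,
\[
\Big|\int_{r=s}\tr(b\wedge d_0b)\Big|\leq C\int_{|x|=s}\|b\|_x\|d_0b\|_x\leq-CI'(s).
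\]
Since $I'$ is integrable, this boundary term tends to zero along a sequence of radii going to infinity. Stokes' theorem now gives $\frac12I(s)\leq-CI'(s)$. Hence
\[
\int_{r\geq s}|b|^2dv\leq CI(s)\leq Ce^{-cs}.
\]

It remains to interpolate. On a small ball $B_t(p)$, Taylor's formula along geodesics gives, for any tensor $\sigma$,
\begin{align*}
|\sigma(p)|&\leq Ct^{-2}\|\sigma\|_{L^2(B_t(p))}+t\sup_{B_t(p)}|\nabla\sigma|,\\
|\nabla\sigma(p)|&\leq Ct^{-1}\sup_{B_t(p)}|\sigma|+Ct\sup_{B_t(p)}|\nabla^2\sigma| .
\end{align*}
Apply the first inequality to $b$, and then the second to $b,\nabla b,\nabla^2b,\dots$ in turn. Each time take $t=e^{-\epsilon r(p)}$ with $\epsilon>0$ small enough. Because $b$ is tame, every $\nabla^mb$ decays exponentially.
\end{proof}

\section{Connection Asymptotics}\label{secend}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{small}, $F_A-F_0=d_0b+b\wedge b$ is negligible, and hence so is $F_0^+$. By \eqref{A0} and Lemma \ref{transfer}, $(B,-V\Psi)$ is an approximate monopole. Restrict it to the parallel summand $W_\lambda$ and add the constant $il\lambda$ to the Higgs field. The result is still an approximate monopole, and its Higgs field $il\lambda-V\Psi$ tends to zero by \eqref{Psi}. Proposition \ref{massless} now shows that on $W_\lambda$
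\begin{equation}\label{final}
\Psi=V^{-1}\Big(il\lambda+\frac{Q}{2r}\Big),\qquad |d_BQ|=O(r^{-2}),
\end{equation}
where the eigenvalues of $Q$ are $in_a+O(r^{-1})$ with $n_a\in\IZ$.

Since $Q$ is bounded and $|dV|=O(r^{-2})$, we have $|d_B\Psi|=O(r^{-2})$. By \eqref{curv}, $|F_0|=O(r^{-2})$, and therefore $|F_A|=O(r^{-2})$.

For each integer $n$ among the $n_a$, set $\beta=(n-k\lambda)/(2l)$. Then \eqref{integral} holds. On $W_\lambda$ define
\[
P_{\lambda,\beta}=\frac1{2\pi i}\oint_{|z-in|=1/2}(z-Q)^{-1}dz .
\]
Let $W(\lambda,\beta)$ be the image of $P_{\lambda,\beta}$, with the connection $d_{W(\lambda,\beta)}=P_{\lambda,\beta}\circ d_B$. These bundles split $W$ orthogonally and are preserved by $\Psi$. Since $V=l+\frac k{2r}+O(r^{-2})$, equation \eqref{final} gives
\begin{equation}\label{eigen}
\Psi|_{W(\lambda,\beta)}=i\lambda+\frac{i\beta}r+O(r^{-2}).
\end{equation}
Differentiating the contour integral gives $|\nabla^BP_{\lambda,\beta}|\leq C|d_BQ|=O(r^{-2})$. Thus on $W_\lambda$ we have $d_B=\bigoplus_\beta d_{W(\lambda,\beta)}+O(r^{-2})$. Substitute this and \eqref{eigen} into
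\[
d_A=\Pi^*d_B+\Psi\eta+b .
\]
Only $b$ mixes different values of $\lambda$, and $|b|=O(e^{-cr})$. This proves \eqref{form} and \eqref{mixing}.
\end{proof}

\begin{remark}
By \eqref{final}, $F_B=\frac{Q}{2r^2}\ast dr+O(r^{-3})$ on $W_\lambda$. Since $|\nabla^BP_{\lambda,\beta}|^2=O(r^{-4})$, the curvature of $d_{W(\lambda,\beta)}$ is $\frac{in}{2r^2}\ast dr+O(r^{-3})$. The leading term is the curvature of a sum of identical Dirac monopoles.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmA}]
For any constant $V=l>0$, the lift \eqref{lift} of the monopole is an instanton near infinity in $\IR^3\times S^1$, by \eqref{curv}. Its holonomy is $H=e^{2\pi\Phi/l}$. Lemma \ref{limit} with $l=1$ shows that the ordered eigenvalues of $-i\Phi$ approach a finite union of cosets of $\IZ$. They are continuous and $\Omega$ is connected, so they are bounded.

Now choose $l$ so large that $|\Phi|\leq l/4$, and take $\Lambda\subset[-\frac14,\frac14]$. Then $\Psi=-\Phi/l$, and $W$ is the original bundle over $\Omega$. Theorem \ref{thmB} and \eqref{eigen} with $k=0$ give all the assertions, once the pair $(-l\lambda,-l\beta)$ is renamed $(\lambda,\beta)$.
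\end{proof}

\end{document}
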